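\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbs}{\mathbb S}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dg}{\dagger}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Incompressible Schr\"odinger flow via finitely many constraints]{A short proof of local well-posedness for the planar incompressible Schr\"odinger flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

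\begin{document}

\begin{abstract}
We give a short proof of Kim's theorems that the incompressible Schr\"odinger flow and its director formulation have unique local strong solutions in $H^3$ on a bounded, simply connected planar domain. We construct the spinor first. Imposing the unit-length constraint on only finitely many Neumann modes leads to a semilinear Schr\"odinger equation, and one energy identity bounds its solutions uniformly in the number of modes. The director is then obtained by projection, and its uniqueness follows from Gr\"onwall's inequality in $L^2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\bbr^2$ be a bounded, simply connected domain with smooth boundary and outer unit normal $\nu$, and fix $\hbar>0$. The incompressible Schr\"odinger flow (ISF) asks for a spinor $\psi$ with values in $\bbs^3\subset\bbc^2$ and a real pressure $p$ such that
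\begin{equation}\label{eq:ISF}
\ii\hbar\pa_t\psi+\frac{\hbar^2}{2}\Delta\psi=p\psi,\quad \Im(\psi^\dg\Delta\psi)=0\quad\mbox{in }\Omega,\qquad \pa_\nu\psi=0\quad\mbox{on }\pa\Omega.
\end{equation}
The second equation says that the velocity $v=\hbar\Im(\psi^\dg\nabla\psi)$ is divergence free. Chern et al.\ \cite{CKPSW16} proposed this system as a tool for computing inviscid flows.

With the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-\ii\\ \ii&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \sigma=(\sigma_1,\sigma_2,\sigma_3),
\]
the Hopf map sends $\psi$ to its \emph{director} $n=\psi^\dg\sigma\psi\in\bbs^2$. As we recall in Section \ref{sec:2}, the director obeys the closed system
\begin{equation}\label{eq:director}
\pa_tn+(v\cdot\nabla)n=\frac\hbar2\,n\times\Delta n,\quad
v=K[n]:=\frac\hbar2\nabla^\perp\Delta_D^{-1}\big(n\cdot(\pa_1n\times\pa_2n)\big),\quad \pa_\nu n|_{\pa\Omega}=0,
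\end{equation}
where $\nabla^\perp=(-\pa_2,\pa_1)$ and $\Delta_D$ is the Dirichlet Laplacian.

Without the transport term, \eqref{eq:director} is the Schr\"odinger map equation. Its local theory goes back to \cite{SSB86} in the whole space, and the Neumann problem was solved in \cite{CW23}. A prescribed divergence-free velocity was added in \cite{CWW26}. The coupled problems \eqref{eq:ISF} and \eqref{eq:director} were solved by Kim \cite{K26}. That proof adds parabolic damping to \eqref{eq:director} and solves the damped system by an iteration, each step of which invokes the existence theorem of \cite{CWW26}. It then removes the damping, proves uniqueness with the Brezis--Gallou\"et inequality and Osgood's lemma, and lifts the evolving director to a spinor.

Our purpose is to prove both main theorems of \cite{K26} by a shorter route. We keep the hypotheses and the solution classes of that paper.

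\begin{definition}\label{def:director}
A strong solution to \eqref{eq:director} on $[0,T]$ with datum $n_0$ is a map $n\in L^\infty(0,T;H^3(\Omega;\bbs^2))$ with $\pa_tn\in L^\infty(0,T;H^1)$ and $n(0)=n_0$ that satisfies \eqref{eq:director} almost everywhere, the boundary condition being understood as a trace.
\end{definition}

\begin{theorem}[Kim \cite{K26}]\label{thm:director}
For each $n_0\in H^3(\Omega;\bbs^2)$ with $\pa_\nu n_0=0$, there are $T_*,M>0$, depending only on $n_0$, $\hbar$ and $\Omega$, such that \eqref{eq:director} has exactly one strong solution on $[0,T_*]$ with datum $n_0$. It belongs to $C([0,T_*];H^s)$ for all $s<3$, and
\[
\sup_{0\le t\le T_*}\left(\|n(t)\|_{H^3}^2+\|\pa_tn(t)\|_{H^1}^2\right)\le M.
\]
\end{theorem}

The corresponding notion and result for the spinor are as follows.

\begin{definition}\label{def:spinor}
A strong solution to \eqref{eq:ISF} on $[0,T]$ with datum $\psi_0$ is a pair consisting of $\psi\in L^\infty(0,T;H^3(\Omega;\bbs^3))$ and $p\in L^\infty(0,T;L^2(\Omega;\bbr))$, with $\pa_t\psi\in L^\infty(0,T;H^1)$ and $\psi(0)=\psi_0$, that satisfies \eqref{eq:ISF} in the same sense.
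\end{definition}

\begin{theorem}[Kim \cite{K26}]\label{thm:spinor}
For each datum such that
\begin{equation}\label{admissible}
\psi_0\in H^3(\Omega;\bbs^3),\qquad \pa_\nu\psi_0|_{\pa\Omega}=0,\qquad \dv\Im(\psi_0^\dg\nabla\psi_0)=0,
\end{equation}
there are $T_*,M>0$, depending only on $\psi_0$, $\hbar$ and $\Omega$, such that \eqref{eq:ISF} has exactly one strong solution on $[0,T_*]$ with datum $\psi_0$ and $\int_\Omega p(t,x)\,dx\equiv0$. It satisfies $p\in L^\infty(0,T_*;H^1)$ and
\begin{equation}\label{bound}
\sup_{0\le t\le T_*}\left(\|\psi(t)\|_{H^3}^2+\|\pa_t\psi(t)\|_{H^1}^2\right)\le M.
\end{equation}
\end{theorem}

We reverse the order of \cite{K26} and start from \eqref{eq:ISF}, which has constant leading coefficients and no transport term. In units where $\ii\pa_t\psi+\Delta\psi=p\psi$, the function $w=\pa_t\psi$ formally satisfies
\begin{equation}\label{key}
\frac{d}{dt}\int_\Omega\left(|\nabla w|^2+p|w|^2\right)dx=3\int_\Omega \pa_tp\,|w|^2\,dx.
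\end{equation}
The derivation uses the constraint $|\psi|^2=1$ only after testing it against $\pa_tp$. Therefore \eqref{key} remains exact if we restrict $p$ to a finite-dimensional space and only require $|\psi|^2-1$ to be orthogonal to that space. This relaxed problem loses no derivatives and is solved by Duhamel's formula, so no parabolic theory is needed. For Theorem \ref{thm:director}, only the initial datum has to be lifted, and a pointwise bound on a determinant gives uniqueness without a logarithmic loss.

\begin{remark}[Origin of the ingredients]
Finding a potential that produces a prescribed density is the inverse problem of time-dependent density functional theory. Our pressure equation \eqref{pressure} is a Galerkin form of van Leeuwen's force-balance equation \cite{vL99}. As in Lauritsen, Lewin and Oldenburg \cite{LLO26a}, its fourth-order term is evaluated at the target density. These authors solve the inverse problem on the torus, in analytic classes \cite{LLO26a} and in Sobolev classes \cite{LLO26b}. We have not compared our estimates with those of \cite{LLO26b}, and we claim no priority for \eqref{key}. Schr\"odinger dynamics with finitely many constraints is studied in \cite{FT12,CDGLLT26} for finite-dimensional state spaces.

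Modified energies built from time derivatives appear in \cite{PTV17}, and the $H^1$ norm of the time derivative is also the main quantity in \cite{CW23,CWW26,K26}. For $L^2$ stability of Schr\"odinger maps on the circle, see \cite{JS12}. Finally, Proposition \ref{prop:projection}, the velocity bound \eqref{velocity-difference} and the argument of Section \ref{sec:5} follow \cite{K26}, and the phase correction in Lemma \ref{lem:lift} is the pressure projection of \cite{CKPSW16}. These steps are proved in full below.
\end{remark}

Section \ref{sec:2} derives \eqref{eq:director} from \eqref{eq:ISF}. In Section \ref{sec:3}, we introduce the relaxed problem and use it to solve \eqref{eq:ISF}. Theorems \ref{thm:director} and \ref{thm:spinor} are then deduced in Sections \ref{sec:4} and \ref{sec:5}.

\section{Derivation of \eqref{eq:director} from \eqref{eq:ISF}}\label{sec:2}

From now on, we take $\hbar t/2$, $2p/\hbar^2$ and $2v/\hbar$ as the time, pressure and velocity. Then \eqref{eq:director} holds with $\hbar=2$, while the evolution equation in \eqref{eq:ISF} and the velocity become
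\begin{equation}\label{eq:S}
\ii\pa_t\psi+\Delta\psi=p\psi,\qquad v=2\Im(\psi^\dg\nabla\psi).
\end{equation}
Repeated spatial indices are summed. Expanding the Hermitian matrix $\psi\psi^\dg$ in the basis $I,\sigma_1,\sigma_2,\sigma_3$ gives, for a unit spinor,
\begin{equation}\label{projector}
\psi\psi^\dg=\tfrac12(I+n\cdot\sigma).
\end{equation}
We need three more identities. The second is the Mermin--Ho relation \cite{MH76}.

\begin{lemma}\label{lem:hopf}
Let $\psi\in H^3(\Omega;\bbs^3)$, $n=\psi^\dg\sigma\psi$ and $v=2\Im(\psi^\dg\nabla\psi)$. Then $|n|=1$ and
\begin{enumerate}
\item $2\Im(\psi^\dg\sigma\pa_j\psi)=v_jn-n\times\pa_jn$ in $\Omega$;
\item $\curl v=n\cdot(\pa_1n\times\pa_2n)$ in $\Omega$;
\item $4|\pa_\nu\psi|^2=(v\cdot\nu)^2+|\pa_\nu n|^2$ on $\pa\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi\in C^1(\overline\Omega)$ and $\curl v=4\Im(\pa_1\psi^\dg\pa_2\psi)$, so all the claims are pointwise. Multiplying $\psi$ by a constant matrix in $SU(2)$ leaves $v$ unchanged, and applies one rotation in $SO(3)$ to both $n$ and $\psi^\dg\sigma\pa_j\psi$. We may thus assume that $\psi=(1,0)^\top$ and $n=(0,0,1)$ at the point in question. Since $\Re(\psi^\dg\pa_j\psi)=0$, at that point
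\[
2\pa_j\psi=(\ii v_j,q_j)^\top,\qquad 2\psi^\dg\sigma\pa_j\psi=(q_j,-\ii q_j,\ii v_j)
\]
for some $q_j\in\bbc$. The real part of the last vector is $\pa_jn=(\Re q_j,\Im q_j,0)$. Its imaginary part is $(\Im q_j,-\Re q_j,v_j)$, which gives (1). Both sides of (2) equal $\Im(\overline{q_1}q_2)$, and both sides of (3) equal $(v\cdot\nu)^2+|\nu_jq_j|^2$.
\end{proof}

\begin{proposition}\label{prop:projection}
If $(\psi,p)$ is a strong solution to \eqref{eq:ISF}, then $n=\psi^\dg\sigma\psi$ is a strong solution to \eqref{eq:director}, and $2\Im(\psi^\dg\nabla\psi)=K[n]$.
\end{proposition}

\begin{proof}
The product rule gives $\pa_\nu n=0$ and
\begin{equation}\label{n-bound}
\|n\|_{H^3}\le C\|\psi\|_{H^3}^2,\qquad \|\pa_tn\|_{H^1}\le C\|\psi\|_{H^3}\|\pa_t\psi\|_{H^1}.
\end{equation}
By \eqref{eq:S}, Lemma \ref{lem:hopf} (1) and $\dv v=0$,
\[
\pa_tn=2\Re(\psi^\dg\sigma\pa_t\psi)=-2\pa_j\Im(\psi^\dg\sigma\pa_j\psi)=-(v\cdot\nabla)n+n\times\Delta n.
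\]
The field $v-K[n]$ is curl free by Lemma \ref{lem:hopf} (2), and hence a gradient, because $\Omega$ is simply connected. It is also divergence free and tangent to $\pa\Omega$, and hence orthogonal to all gradients. Thus it vanishes.
\end{proof}

\section{Approximation of \eqref{eq:ISF}}\label{sec:3}

This section is devoted to the following existence result.

\begin{proposition}\label{prop:existence}
Assume \eqref{admissible}. There are $T_*,M>0$, depending only on $\Omega$ and $\|\psi_0\|_{H^3}$, and a strong solution to \eqref{eq:ISF} on $[0,T_*]$ with datum $\psi_0$ that satisfies \eqref{bound}, $p\in L^\infty(0,T_*;H^1)$ and $\int_\Omega p\,dx\equiv0$.
\end{proposition}

Throughout the section, $C$ depends only on $\Omega$ and $\|\psi_0\|_{H^3}$.

\subsection{Preliminaries}
We use the following standard linear facts. First, $H^1\subset L^4$, $W^{2,4}\subset W^{1,\infty}$, and
\begin{equation}\label{interpolation}
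\|f\|_{W^{2,4}}\le C\|f\|_{H^{5/2}}\le C\|f\|_{H^1}^{1/4}\|f\|_{H^3}^{3/4}.
\end{equation}
Second, the Neumann problem $\Delta u=f\in H^1(\Omega)$, $\pa_\nu u=g\in H^{3/2}(\pa\Omega)$ has a solution in $H^3$ whenever $\int_\Omega f=\int_{\pa\Omega}g$. Moreover,
\begin{equation}\label{elliptic}
\|u\|_{H^{k+2}}\le C\left(\|\Delta u\|_{H^k}+\Big|\int_\Omega u\,dx\Big|\right)\quad\mbox{if }\pa_\nu u=0,\quad k=0,1;
\end{equation}
see \cite[Chapter 2]{LM72}. Hence, for the Neumann Laplacian, the domain of $(1-\Delta)^{3/2}$ is
\[
X:=\{\psi\in H^3(\Omega;\bbc^2):\pa_\nu\psi=0\}.
\]
By the spectral theorem, $e^{\ii t\Delta}$ is a strongly continuous, uniformly bounded group on $X$, and its orbits are $C^1$ with values in $H^1$.

We write $\la f,g\ra=\Re\int_\Omega f^\dg g\,dx$, and use the same bracket for the duality between $(H^1)^*$ and $H^1$. The formula $\la\Delta f,g\ra=-\la\nabla f,\nabla g\ra$ extends $\Delta$ from $X$ to a bounded map $H^1\to(H^1)^*$.

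Let $\phi_0,\phi_1,\dots$ be an orthonormal basis of real Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$, and put
\[
E_N:=\operatorname{span}_\bbr\{\phi_1,\dots,\phi_N\}.
\]
Each $\phi\in E_N$ is smooth, has mean zero and satisfies $\pa_\nu\phi=0$. In particular, multiplication by $\phi$ is bounded on $X$.

\subsection{The relaxed system}
For $\psi\in X$, define the density and the stress
\[
\rho:=|\psi|^2,\qquad S_{jk}:=\Re(\pa_j\psi^\dg\pa_k\psi),
\]
and let $v$ be as in \eqref{eq:S}. The Neumann condition gives
\begin{equation}\label{boundary}
\pa_\nu\rho=0,\qquad v\cdot\nu=0,\qquad S\nu=0\qquad\mbox{on }\pa\Omega.
\end{equation}
Since $|\psi_0|=1$, we can fix $r\in(0,1]$, depending only on $\Omega$ and $\|\psi_0\|_{H^3}$, such that every $\psi$ in the open set
\[
\mathcal B:=\{\psi\in X:\|\psi-\psi_0\|_{W^{2,4}}<r\}
\]
satisfies
\begin{equation}\label{ball}
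\rho\ge\tfrac12,\qquad |\nabla\rho|\le\tfrac14\sqrt{\lambda_1},\qquad \|\psi\|_{W^{2,4}}+\|\psi\|_{W^{1,\infty}}\le C.
\end{equation}
For $\psi\in\mathcal B$, we define the pressure $p=P_N[\psi]\in E_N$ by
\begin{equation}\label{pressure}
\int_\Omega\rho\nabla p\cdot\nabla\phi\,dx=-2\int_\Omega\dv S\cdot\nabla\phi\,dx=2\int_\Omega S:\nabla^2\phi\,dx\qquad\mbox{for all }\phi\in E_N.
\end{equation}
The last two integrals agree by \eqref{boundary}. In the basis $(\phi_k)$, this is a linear system whose matrix is symmetric and at least $\frac12\lambda_1I$. Its entries and its right-hand side are continuous quadratic forms of $\psi\in H^1$. Therefore $\psi\mapsto P_N[\psi]\psi$ maps $\mathcal B$ into $X$, and for fixed $N$ it is bounded and Lipschitz on $X$-bounded subsets of $\mathcal B$.

The contraction principle, applied to
\begin{equation}\label{duhamel}
\psi(t)=e^{\ii t\Delta}\psi_0-\ii\int_0^te^{\ii(t-s)\Delta}\big(P_N[\psi(s)]\psi(s)\big)\,ds,
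\end{equation}
now gives a maximal solution in $\mathcal B$ of \eqref{eq:S} with $p=P_N[\psi]$. It satisfies
\begin{equation}\label{regularity}
\psi\in C([0,T_N);X)\cap C^1([0,T_N);H^1),\qquad p\in C^1([0,T_N);E_N),
\end{equation}
where $p$ is $C^1$ because the coefficients of \eqref{pressure} are. The next three lemmas concern this solution on $[0,T_N)$, and we write $w:=\pa_t\psi$. The first explains the choice \eqref{pressure}.

\begin{lemma}\label{lem:constraint}
For $0\le k\le N$, the function $m_k(t):=\int_\Omega(\rho-1)\phi_k\,dx$ vanishes identically.
\end{lemma}

\begin{proof}
Substituting $\pa_t\psi=\ii(\Delta\psi-p\psi)$ gives the balance laws for mass and momentum:
\begin{align*}
\pa_t\rho&=-2\Im(\psi^\dg\Delta\psi)=-\dv v,\\
\pa_tv&=2\Re\big(\psi^\dg\nabla\Delta\psi-(\Delta\psi)^\dg\nabla\psi\big)-2\rho\nabla p=\nabla\Delta\rho-4\dv S-2\rho\nabla p.
\end{align*}
By \eqref{boundary}, $m_k'=\int_\Omega v\cdot\nabla\phi_k\,dx$. When we differentiate again, the stress and pressure terms cancel by \eqref{pressure} (for $k=0$, both vanish). Thus
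\[
m_k''=\int_\Omega\nabla\Delta\rho\cdot\nabla\phi_k\,dx=\lambda_k\int_\Omega\phi_k\Delta(\rho-1)\,dx=-\lambda_k^2m_k.
\]
Since $m_k(0)=m_k'(0)=0$ by \eqref{admissible}, the claim follows.
\end{proof}

\subsection{Estimates on the pressure}
Next, we reduce all the relevant norms to $\|\nabla w\|_{L^2}$.

\begin{lemma}\label{lem:pressure}
With $C$ independent of $N$ and $t$,
\[
\|p\|_{H^1}+\|w\|_{L^4}+\|w(0)\|_{H^1}\le C,\qquad \|\psi\|_{H^3}+\|\pa_tp\|_{L^2}\le C(1+\|\nabla w\|_{L^2}).
\]
\end{lemma}

\begin{proof}
Taking $\phi=p$ in \eqref{pressure} and using \eqref{ball}, we get $\|\nabla p\|_{L^2}\le4\|\dv S\|_{L^2}\le C$. Since $p$ has mean zero, it follows that $\|p\|_{H^1}+\|p\psi\|_{H^1}\le C$. The bounds on $w$, $w(0)$ and $\psi$ then follow from $w=\ii(\Delta\psi-p\psi)$, \eqref{ball} and \eqref{elliptic}.

To bound $\pa_tp$, we differentiate \eqref{pressure} in time:
\[
\int_\Omega\rho\nabla\pa_tp\cdot\nabla\phi\,dx=\int_\Omega\left(2\pa_tS:\nabla^2\phi-\pa_t\rho\,\nabla p\cdot\nabla\phi\right)dx,\qquad\phi\in E_N.
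\]
At a given time, choose $\phi\in E_N$ with $-\Delta\phi=\pa_tp$. Then $\sqrt{\lambda_1}\|\nabla\phi\|_{L^2}\le\|\pa_tp\|_{L^2}$ and $\|\phi\|_{H^2}\le C\|\pa_tp\|_{L^2}$. By an integration by parts and \eqref{ball}, the left-hand side is
\[
\int_\Omega\left(\rho|\pa_tp|^2-\pa_tp\,\nabla\rho\cdot\nabla\phi\right)dx\ge\frac14\|\pa_tp\|_{L^2}^2.
\]
As $|\pa_tS|\le C|\nabla w|$ and $|\pa_t\rho|\le C|w|$, the right-hand side is at most
\[
C\|\nabla w\|_{L^2}\|\nabla^2\phi\|_{L^2}+C\|w\|_{L^4}\|\nabla p\|_{L^2}\|\nabla\phi\|_{L^4}\le C(1+\|\nabla w\|_{L^2})\|\pa_tp\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{The energy identity}
We now prove \eqref{key} for the relaxed system.

\begin{lemma}\label{lem:energy}
The function $\mathcal E:=\int_\Omega(|\nabla w|^2+p|w|^2)\,dx$ is $C^1$, and $\mathcal E'=3\int_\Omega\pa_tp\,|w|^2\,dx$.
\end{lemma}

\begin{proof}
By \eqref{eq:S} and \eqref{regularity}, $w$ is continuous with values in $H^1$ and $C^1$ with values in $(H^1)^*$, and
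\[
\ii\pa_tw+\Delta w=f:=pw+(\pa_tp)\psi\in C([0,T_N);H^1).
\]
Let $\Pi_l$ be the spectral projection onto the modes $\phi_0,\dots,\phi_l$. Pairing the equation with $\Pi_l\pa_tw$ gives $\frac d{dt}\|\nabla\Pi_lw\|_{L^2}^2=-2\la\pa_tw,\Pi_lf\ra$. The $\Pi_l$ are contractions on $H^1$ that converge strongly to the identity. Integrating in time and letting $l\to\infty$, we obtain
\begin{equation}\label{energy-1}
\frac d{dt}\|\nabla w\|_{L^2}^2=-2\la\pa_tw,pw\ra-2\la\pa_tw,(\pa_tp)\psi\ra.
\end{equation}

For fixed $\phi\in E_N$, we have $\int_\Omega\phi(|w(s)|^2-|w(t)|^2)\,dx=\la w(s)-w(t),\phi(w(s)+w(t))\ra$. Hence $\frac d{dt}\int_\Omega\phi|w|^2\,dx=2\la\pa_tw,\phi w\ra$, and expanding $p$ in the basis of $E_N$ yields
\begin{equation}\label{energy-2}
\frac d{dt}\int_\Omega p|w|^2\,dx=2\la\pa_tw,pw\ra+\int_\Omega\pa_tp\,|w|^2\,dx.
\end{equation}

Finally, differentiating the constraints of Lemma \ref{lem:constraint} gives $\la w,\phi\psi\ra=0$ for every $\phi\in E_N$. A second differentiation gives $\la\pa_tw,\phi\psi\ra=-\int_\Omega\phi|w|^2\,dx$. At each time we may take $\phi=\pa_tp(t)\in E_N$, so that
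\[
-2\la\pa_tw,(\pa_tp)\psi\ra=2\int_\Omega\pa_tp\,|w|^2\,dx.
\]
Adding \eqref{energy-1} and \eqref{energy-2} finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:existence}}
It remains to combine the three lemmas and let $N\to\infty$.

\medskip
\noindent$\bullet$ (Uniform bound): By Lemmas \ref{lem:pressure} and \ref{lem:energy},
\[
\big|\mathcal E-\|\nabla w\|_{L^2}^2\big|\le\|p\|_{L^2}\|w\|_{L^4}^2\le C,\qquad
\mathcal E'\le3\|\pa_tp\|_{L^2}\|w\|_{L^4}^2\le C(1+\|\nabla w\|_{L^2}),
\]
and $\mathcal E(0)\le C$. Gr\"onwall's inequality bounds $\|\nabla w\|_{L^2}$ for $t<\min\{T_N,1\}$. Lemma \ref{lem:pressure} then provides $M$, depending only on $\Omega$ and $\|\psi_0\|_{H^3}$, such that
\begin{equation}\label{uniform}
\|\psi\|_{H^3}^2+\|\pa_t\psi\|_{H^1}^2+\|p\|_{H^1}^2+\|\pa_tp\|_{L^2}^2\le M\qquad\mbox{for }0\le t<\min\{T_N,1\}.
\end{equation}

\medskip
\noindent$\bullet$ (Uniform lifespan): For the same $t$, \eqref{interpolation} and \eqref{uniform} give
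\[
\|\psi(t)-\psi_0\|_{W^{2,4}}\le C\sqrt M\,t^{1/4}.
\]
Choose $T_*\in(0,1)$ with $C\sqrt M\,T_*^{1/4}\le r/2$, and suppose that $T_N\le T_*$. Then the integrand in \eqref{duhamel} is bounded in $X$, so $\psi(t)$ has a limit in $X$ as $t\uparrow T_N$. This limit lies in $\mathcal B$, and restarting from it contradicts maximality. Hence $T_N>T_*$ for every $N$.

\medskip
\noindent$\bullet$ (Passage to the limit): Denote the relaxed solutions by $(\psi_N,p_N)$. By \eqref{uniform} and \eqref{interpolation}, they are equicontinuous on $[0,T_*]$ with values in a fixed compact subset of $H^2\times L^2$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $(\psi,p)$ in $C([0,T_*];H^2\times L^2)$. Then $\pa_t\psi_N=\ii(\Delta\psi_N-p_N\psi_N)$ converges in $C([0,T_*];L^2)$.

The limit therefore satisfies \eqref{eq:S}, $\psi(0)=\psi_0$, $\pa_\nu\psi=0$ and $\int_\Omega p\,dx=0$. By weak lower semicontinuity, \eqref{bound} holds and $\|p(t)\|_{H^1}^2\le M$ for every $t$. Lemma \ref{lem:constraint} shows that $|\psi(t)|^2-1$ is orthogonal to every $\phi_k$, so $|\psi|=1$. Consequently, \eqref{eq:S} gives
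\[
2\Im(\psi^\dg\Delta\psi)=-\pa_t|\psi|^2=0,
\]
and $(\psi,p)$ is a strong solution to \eqref{eq:ISF}.\qed

\begin{remark}
This section does not use simple connectivity, and the dimension enters only through Sobolev embeddings. Proposition \ref{prop:existence} thus holds on every smooth bounded connected domain in $\bbr^2$ or $\bbr^3$. In $\bbr^3$, one replaces $H^{5/2}$ by $H^{11/4}$ in \eqref{interpolation}, and the exponents $\frac14,\frac34$ by $\frac18,\frac78$. We prove uniqueness only in the setting of the introduction.
\end{remark}

\section{Proof of Theorem \ref{thm:director}}\label{sec:4}

\subsection{Existence of a solution to \eqref{eq:director}}
To apply Proposition \ref{prop:existence}, we need a suitable spinor above the initial director.

\begin{lemma}\label{lem:lift}
Every $n_0\in H^3(\Omega;\bbs^2)$ with $\pa_\nu n_0=0$ can be written as $n_0=\psi_0^\dg\sigma\psi_0$, with $\psi_0$ satisfying \eqref{admissible}.
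\end{lemma}

\begin{proof}
The set $\overline\Omega$ is a closed topological disc, and the Hopf map $\bbs^3\to\bbs^2$ is a fiber bundle. By homotopy lifting \cite[Section 4.2]{H02}, there is a continuous $\chi:\overline\Omega\to\bbs^3$ with $\chi^\dg\sigma\chi=n_0$. Pick a smooth $g:\overline\Omega\to\bbc^2$ with $|g-\chi|<1$. By \eqref{projector},
\[
h:=\tfrac12(I+n_0\cdot\sigma)g=(\chi^\dg g)\chi.
\]
The first expression shows that $h\in H^3$, and the second that $h$ has no zero in $\overline\Omega$. Thus $\xi:=h/|h|$ belongs to $H^3(\Omega;\bbs^3)$ and has director $n_0$.

Put $a:=\Im(\xi^\dg\nabla\xi)\in H^2$, and let $\theta\in H^3(\Omega;\bbr)$ solve $\Delta\theta=-\dv a$, $\pa_\nu\theta=-a\cdot\nu$. Then $\psi_0:=e^{\ii\theta}\xi\in H^3$ has director $n_0$. Its velocity $2(a+\nabla\theta)$ is divergence free and tangent to $\pa\Omega$. Lemma \ref{lem:hopf} (3) now gives $\pa_\nu\psi_0=0$.
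\end{proof}

Let $\psi$ be the solution given by Proposition \ref{prop:existence} for this datum. By Proposition \ref{prop:projection}, $n=\psi^\dg\sigma\psi$ is a strong solution to \eqref{eq:director} with datum $n_0$. The bound in Theorem \ref{thm:director} follows from \eqref{bound} and \eqref{n-bound}, after enlarging $M$. Since $n$ is bounded in $H^3$ and Lipschitz in time with values in $H^1$, interpolation gives $n\in C([0,T_*];H^s)$ for all $s<3$.

\subsection{Uniqueness for \eqref{eq:director}}
The next lemma completes the proof of Theorem \ref{thm:director}.

\begin{lemma}\label{lem:uniqueness}
Two strong solutions $n,\tilde n$ to \eqref{eq:director} on $[0,T]$ with the same datum coincide.
\end{lemma}

\begin{proof}
Here $C$ depends on $\Omega$ and the $L^\infty H^3$ norms of $n$ and $\tilde n$. Put $z:=n-\tilde n$, $v:=K[n]$ and $\tilde v:=K[\tilde n]$. Since $n\times\Delta n=\pa_j(n\times\pa_jn)$,
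\[
\pa_tz+(v\cdot\nabla)z=\pa_j\left(n\times\pa_jz+z\times\pa_j\tilde n\right)-((v-\tilde v)\cdot\nabla)\tilde n.
\]
We test with $z$ and use $\dv v=0$, $v\cdot\nu=0$ and the Neumann conditions:
\[
\frac12\frac d{dt}\|z\|_{L^2}^2=-\int_\Omega\det(\pa_jn,z,\pa_j\tilde n)\,dx-\int_\Omega z\cdot((v-\tilde v)\cdot\nabla)\tilde n\,dx=:I_1+I_2.
\]

\noindent$\bullet$ (Estimate of $I_1$): Because $|n|=|\tilde n|=1$, the components of the three columns along $n$ are
\[
n\cdot\pa_jn=0,\qquad n\cdot z=\tfrac12|z|^2,\qquad n\cdot\pa_j\tilde n=z\cdot\pa_j\tilde n.
\]
Write the determinant in an orthonormal basis containing $n$, and expand it along this row. For each $j$, its modulus is at most $\frac32|\pa_jn||\pa_j\tilde n||z|^2$. Hence $|I_1|\le C\|z\|_{L^2}^2$.

\medskip
\noindent$\bullet$ (Estimate of $I_2$): We have $v-\tilde v=\nabla^\perp\varphi$, where $\varphi\in H_0^1$ solves
\[
\Delta\varphi=b_0\cdot z+b_j\cdot\pa_jz,\qquad b_0:=\pa_1n\times\pa_2n,\quad b_1:=\pa_2n\times\tilde n,\quad b_2:=\tilde n\times\pa_1\tilde n.
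\]
These coefficients are bounded in $W^{1,4}\subset L^\infty$. Testing with $\varphi$ and using $\|\varphi\|_{L^4}\le C\|\nabla\varphi\|_{L^2}$, we find
\[
\|\nabla\varphi\|_{L^2}^2=\int_\Omega z\cdot\big(\pa_j(\varphi b_j)-\varphi b_0\big)\,dx\le C\|z\|_{L^2}\|\nabla\varphi\|_{L^2}.
\]
Therefore
\begin{equation}\label{velocity-difference}
\|v-\tilde v\|_{L^2}\le C\|z\|_{L^2},
\end{equation}
and $|I_2|\le C\|z\|_{L^2}^2$.

\medskip
As $z(0)=0$, Gr\"onwall's inequality gives $z\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thm:spinor}}\label{sec:5}

Existence, the bound \eqref{bound} and the regularity of $p$ are contained in Proposition \ref{prop:existence}. For uniqueness, let $(\psi,p)$ and $(\tilde\psi,\tilde p)$ be strong solutions with the same datum and with pressures of mean zero. By Proposition \ref{prop:projection} and Lemma \ref{lem:uniqueness}, they have the same director and the same velocity. By \eqref{projector}, $\tilde\psi=\zeta\psi$, where $\zeta:=\psi^\dg\tilde\psi$ has modulus one. Then
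\[
2\Im(\overline\zeta\nabla\zeta)=\tilde v-v=0,\qquad 2\Re(\overline\zeta\nabla\zeta)=\nabla|\zeta|^2=0,
\]
so $\zeta$ depends on $t$ alone. It is Lipschitz, because $\psi$ and $\tilde\psi$ are Lipschitz with values in $L^2$, and $\zeta(0)=1$.

Inserting $\tilde\psi=\zeta\psi$ into \eqref{eq:S} gives $\ii\zeta'=(\tilde p-p)\zeta$ almost everywhere. Integration over $\Omega$ yields $\zeta'=0$. Hence $\zeta\equiv1$, $\tilde\psi=\psi$ and $\tilde p=p$.\qed

\begin{thebibliography}{99}

\bibitem{CDGLLT26} \'E. Canc\`es, T. Duez, J. van Gog, A. B. Lauritsen, M. Lewin and J. Toulouse, \emph{Geometric theory of constrained Schr\"odinger dynamics with application to time-dependent density-functional theory on a finite lattice}, arXiv:2601.07719.

\bibitem{CWW26} B. Chen, G. Wang and Y. Wang, \emph{Existence of weak solutions and regular solutions to the incompressible Schr\"odinger flow}, arXiv:2604.07696.

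\bibitem{CW23} B. Chen and Y. Wang, \emph{Existence and uniqueness of local regular solution to the Schr\"odinger flow from a bounded domain in $\bbr^3$ into $\bbs^2$}, Comm. Math. Phys. \textbf{402} (2023); arXiv:2111.14077.

\bibitem{CKPSW16} A. Chern, F. Kn\"oppel, U. Pinkall, P. Schr\"oder and S. Wei{\ss}mann, \emph{Schr\"odinger's smoke}, ACM Trans. Graph. \textbf{35} (2016), Art. 77.

\bibitem{FT12} M. Farzanehpour and I. V. Tokatly, \emph{Time-dependent density functional theory on a lattice}, Phys. Rev. B \textbf{86} (2012), 125130.

\bibitem{H02} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{JS12} R. L. Jerrard and D. Smets, \emph{On Schr\"odinger maps from $T^1$ to $S^2$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012); arXiv:1105.2736.

\bibitem{K26} J. Kim, \emph{Local well-posedness of the two-dimensional incompressible Schr\"odinger flow}, arXiv:2610.24933.

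\bibitem{LLO26a} A. B. Lauritsen, M. Lewin and J. Oldenburg, \emph{The inverse problem of time-dependent density functional theory on the torus}, arXiv:2609.08984.

\bibitem{LLO26b} A. B. Lauritsen, M. Lewin and J. Oldenburg, \emph{Sobolev theory for the inverse problem of time-dependent density functional theory on the torus}, arXiv:2611.22942.

\bibitem{vL99} R. van Leeuwen, \emph{Mapping from densities to potentials in time-dependent density-functional theory}, Phys. Rev. Lett. \textbf{82} (1999), 3863--3866.

\bibitem{LM72} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{MH76} N. D. Mermin and T.-L. Ho, \emph{Circulation and angular momentum in the $A$ phase of superfluid helium-3}, Phys. Rev. Lett. \textbf{36} (1976), 594--597.

\bibitem{PTV17} F. Planchon, N. Tzvetkov and N. Visciglia, \emph{On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE \textbf{10} (2017); arXiv:1607.08903.

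\end{thebibliography}

\end{document}
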